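\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\fH{\mathfrak{H}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\N{\mathrm{NS}(X)_{\bR}}
\def\odisc{\overline{\Delta}}
\def\eps{\varepsilon}
\DeclareMathOperator{\chd}{chd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
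\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\diag}{diag}

\title{Chern degree functions on the N\'eron--Severi space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Chern degree functions of Lahoz and Rojas to the real N\'eron--Severi space of a surface. We prove that they are locally polynomial outside a closed set which meets every real line of ample direction in a finite, locally bounded number of points, and which is locally covered by finitely many Lipschitz hypersurfaces. For a semistable sheaf we bound the number of critical points linearly in the discriminant. Piecewise polynomiality in several variables turns out to be false: for the ideal sheaf of a point on the square of an elliptic curve, it fails along an Apollonian gasket.
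\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The continuous rank functions of Barja, Pardini and Stoppino \cite{BPS} and the cohomological rank functions of Jiang and Pareschi \cite{JP} measure cohomology after a twist by a fractional multiple of a polarization on an abelian variety. Using stability conditions, Lahoz and Rojas \cite{LR} attached \emph{Chern degree functions} $\chd^k_{E,L}$ to every complex $E\in\Db(X)$ on a polarized surface $(X,L)$. On abelian surfaces these are the cohomological rank functions. Their main result \cite[Theorem~A]{LR} has two parts:
\begin{enumerate}[{\rm (1)}]
\item $\chd^k_{E,L}$ is a polynomial on a small interval at each side of every rational number;
\item $\chd^k_{E,L}$ has a continuous extension to $\bR$.
\end{enumerate}

This has recently been strengthened to piecewise polynomiality: there are only finitely many \emph{critical points}, that is, points near which the function is not a polynomial. Polishchuk \cite{Pol26} and Lahoz \cite{Lah} proved it for abelian surfaces, and Huang, Jiang, Lahoz and Yang \cite[Theorem~1.1]{HJLY} for all the surfaces considered in \cite{LR}.

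These statements describe the twists of $E$ along the single rational line $\bR L\subset\N$. In this paper we allow all real twists at once. We write $\ch^{-D}=e^{D}\cdot\ch$, and $\rho$ for the Picard number. Our main result is:

\begin{thmIntr}\label{main}
Let $X$ be a smooth projective surface over an algebraically closed field. In positive characteristic we exclude, as in \cite{LR}, surfaces of general type and quasi-elliptic surfaces of Kodaira dimension one. For every $E\in\Db(X)$ there are locally Lipschitz functions $\chd^k_E\colon\N\to\bR_{\geq0}$ $(k\in\bZ)$ and a closed set $\Sigma_E\subset\N$ with the following properties.
\begin{enumerate}[{\rm (1)}]
\item\label{A1} $\chd^k_E(xL)=\chd^k_{E,L}(x)$ for every polarization $L$, and $\chd^k_{E\otimes M}(D)=\chd^k_E(D+M)$ for every line bundle $M$.
\item\label{A2} On each connected component of $\N\setminus\Sigma_E$, the function $\chd^k_E$ is the polynomial $D\mapsto\ch_2^{-D}(v)$ for some class $v\in K_0(X)$.
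\item\label{A3} For every $D\in\N$ and every real ample class $\omega$, the line $D+\bR\omega$ meets $\Sigma_E$ in a finite set. Its cardinality is a locally bounded function of $(D,\omega)$.
\item\label{A4} Every bounded subset of $\Sigma_E$ is contained in finitely many Lipschitz graphs over a hyperplane. In particular, $\Sigma_E$ has locally finite $(\rho-1)$-dimensional Hausdorff measure.
\end{enumerate}
\end{thmIntr}

Restricting to $\bR L$ one recovers \cite[Theorem~1.1]{HJLY}. The proof given there depends on a common denominator for the coefficients of the polynomial pieces, and on an irrational line there is none. The proofs in \cite{Pol26,Lah} depend on Mukai's lemma and the absence of rigid objects on abelian surfaces; on such surfaces Polishchuk also constructs a t-structure for every real class. Most of the work in Theorem~\ref{main}.\eqref{A3} is needed for surfaces with curves of negative self-intersection, where Bridgeland semistable objects may have negative discriminant.

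For semistable sheaves the method gives explicit bounds. Put $\Delta=\ch_1^2-2\ch_0\ch_2$ and $\odisc_L=(L\cdot\ch_1)^2-2L^2\ch_0\ch_2$. Let $m$, resp.\ $m_L$, be the greatest common divisor of the values of $\Delta$, resp.\ $\odisc_L$, on $K_0(X)$.

\begin{thmIntr}\label{bound}
Let $X$ be as in Theorem~\ref{main}, let $L$ be a polarization and let $F\neq0$ be a $\mu_L$-semistable torsion-free sheaf.
\begin{enumerate}[{\rm (1)}]
\item If $\chd^0_{F,L}$ has $n$ critical points, at which its derivative jumps by $j_1,\dots,j_n$, then
\[
j_1^2+\dots+j_n^2+(n-1)\,m_L\leq\odisc_L(F).
\]
\item If $X$ has no curve of negative self-intersection, then for every $D\in\N$ the function $x\mapsto\chd^0_F(D+xL)$ has at most $\Delta(F)/m+1$ critical points.
\end{enumerate}
\end{thmIntr}

The effective bound of \cite[Theorem~1.4]{HJLY} applies to all complexes, but it is quadratic in the degrees of a presentation. Ours depends only on $\ch(F)$. For simple sheaves on abelian surfaces, (2) agrees with the bound $\frac12\dim\Ext^1(F,F)$ of \cite[Theorem~C]{Lah}; see also \cite[Theorem~1.3]{HJLY}. Equality holds in (1) for sheaves with trivial function \cite[Proposition~7.1]{LR} and, with $n=2$, in \cite[Example~7.3]{LR}. We do not know whether it can hold with $n$ arbitrarily large.

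One would like to go further and prove that $\chd^k_E$ is piecewise polynomial on $\N$, at least locally. This is false, even for cohomological rank functions, and the ampleness of $\omega$ cannot be dropped from Theorem~\ref{main}.\eqref{A3}:

\begin{thmIntr}\label{gasket}
Let $X$ be a complex abelian surface, let $o\in X$ and let $h=\chd^0_{\cI_o}$. Let $\Xi$ be the set of real ample classes having no neighborhood on which $h$ is given by finitely many polynomials.
\begin{enumerate}[{\rm (1)}]
\item If $\rho\geq3$, or if $\rho=2$ and $X$ is simple, then $\Xi\neq\emptyset$.
\item Let $X$ be the square of an elliptic curve without complex multiplication. Then $\Xi$ lies in the hyperbolic plane of ample classes with $D^2=2$. In the upper half-plane model, it is the trace of the Apollonian gasket of the strip $0\leq\Im\tau\leq1$.
\item For $X$ as in {\rm (2)}, there is a rational line in $\N$ along which $h$ has infinitely many polynomial pieces accumulating at a rational point.
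\end{enumerate}
\end{thmIntr}

Our main tool is the locus of stability conditions at which $E$ has a Harder--Narasimhan (HN) factor of phase in $\frac12+\bZ$. It is a subset of the stability scattering diagram of Bridgeland \cite{Bri17} and Bousseau \cite{Bou}. Over a line of ample direction it is a balanced graph, which carries a monotone ``energy''. A quantity of this kind is used on $\mathbb{P}^2$ in \cite{Bou} and in \cite{BDLP}, where rays are viewed as trajectories of particles. We combine it with the integrality of $\Delta$ to count the ends of the graph. The approximation of Chern degree functions at positive height is taken from \cite{Lah,HJLY}.

For a fixed polarization, the walls of $\cI_o$ are known by work of Yanagida--Yoshioka \cite{YY}, Rojas \cite{Roj} and Li--Song--Wang (see the account in the introduction of \cite{Lah}). Theorem~\ref{gasket} concerns the way in which they fit together. Apollonian packings are known to bound ample cones \cite{Bar,ASV}, and the circles that we meet belong to the Gaussian Schmidt arrangement studied in \cite{Sta}.

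\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:functions} we define $\chd^k_E$ and $\Sigma_E$ and prove the first two parts of Theorem~\ref{main}. Section~\ref{sec:graph} studies the graph over a line and proves Theorem~\ref{bound}. The proof of Theorem~\ref{main} is completed in Section~\ref{sec:finite}, and Theorem~\ref{gasket} is proved in Section~\ref{sec:abelian}.

\section{Preliminaries on stability conditions}\label{sec:prelim}

From now on $X$ is as in Theorem~\ref{main}. Then slope-semistable torsion-free sheaves satisfy the Bogomolov inequality $\Delta\geq0$ (see \cite{Lan} in positive characteristic). By openness of slope stability, this holds for real ample classes too. The \emph{positive cone} is the component of $\{c^2>0\}\subset\N$ containing the ample cone $\Amp$. We fix a norm on $\N$ such that $|c\cdot c'|\leq|c|\,|c'|$.

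Let $\Lambda$ be the lattice of numerical Chern characters. For $v=(r,c,s)\in\Lambda_\bR$ and $D\in\N$ put
\[
c_D(v)=c+rD,\qquad s_D(v)=\ch_2^{-D}(v)=s+c\cdot D+\tfrac r2D^2.
\]
The polar form of $\Delta$ is
\[
\langle v,v'\rangle=c_D(v)\cdot c_D(v')-r\,s_D(v')-r's_D(v).
\]
It does not depend on $D$, and on $\Lambda$ it takes values in $\frac12\bZ$.

For $p=(D,\alpha)\in\N\times\bR_{>0}$ and $\omega\in\Amp$, set
\[
\ell_p(v)=s_D(v)-\tfrac{\alpha^2}2r,\qquad Z_{p,\omega}=-\ell_p+i\,\omega\cdot c_D.
\]
Let $\Coh^{D,\omega}(X)$ be the tilt of $\Coh(X)$ with respect to the slope $\omega\cdot c_D/r$. Thus $\cH^0$ of an object of this heart has positive HN slopes, and $\cH^{-1}$ is torsion-free with nonpositive HN slopes.

\begin{thm}[{\cite{Bri08,AB}, see \cite[Theorems~6.10 and~6.13]{MS} and \cite{Kos}}]\label{stab}
The pair $\sigma_{p,\omega}=(\Coh^{D,\omega}(X),Z_{p,\omega})$ is a Bridgeland stability condition with the support property with respect to $\Lambda$. It depends continuously on $(p,\omega)$, and its semistable objects satisfy $(\omega\cdot c_D)^2\geq2\omega^2rs_D$.
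\end{thm}

We denote its slicing by $\cP_{p,\omega}$. The next lemma is an instance of a known principle (compare \cite{Bay,Li}).

\begin{lem}\label{indep}
The subcategories $\cP_{p,\omega}(>\frac12)$ and $\cP_{p,\omega}(\geq\frac12)$ do not depend on $\omega$.
\end{lem}
\begin{proof}
As $\Amp$ is connected, it suffices to compare two slicings $\cP=\cP_{p,\omega}$ and $\cP'=\cP_{p,\omega'}$ at distance less than $\frac18$. Let $A\in\cP(>\frac12)$, and let $A'\to A\to B$ be the triangle in which $B$ is the last HN factor for $\cP'$. Suppose that its phase is at most $\frac12$. Then $\ell_p(B)\leq0$, $B\in\cP((\frac14,\frac34))$ and $A'\in\cP(>\frac14)$. So the last HN factor $B''$ of $B$ for $\cP$ has phase at most $\frac12$. Now $\Hom(A,B'')=\Hom(A'[1],B'')=0$ gives $\Hom(B,B'')=0$, which is absurd. Hence $\cP(>\frac12)\subset\cP'(>\frac12)$, and equality follows by symmetry. The other case is identical, with strict and weak inequalities exchanged.
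\end{proof}

In particular we may write $\cP_p(\frac12)$. By Theorem~\ref{stab}, the class $w$ of a nonzero object of $\cP_p(\frac12)$ satisfies
\begin{equation}\label{causal}
\omega\cdot c_D(w)>0\quad\text{and}\quad\omega\cdot c_D(w)\geq\alpha\,|r(w)|\sqrt{\omega^2}\qquad\text{for every }\omega\in\Amp.
\end{equation}
Thus $c_D(w)$ is pseudoeffective. Note also that
\begin{equation}\label{lorentz}
\langle w,w'\rangle=c_D(w)\cdot c_D(w')-\alpha^2r(w)r(w')\qquad\text{for }w,w'\in\ker\ell_p,
\end{equation}
so $\ker\ell_p$ has signature $(1,\rho)$. Its \emph{forward cone} is $\{\Delta\geq0,\ \omega\cdot c_D\geq0\}$. If $X$ has no negative curves, then $\Amp$ is the positive cone, and \eqref{causal} shows that $w$ lies in the forward cone.

\section{Chern degree functions of several variables}\label{sec:functions}

Fix $E\in\Db(X)$, and let $r_E$ be the sum of the ranks of its cohomology sheaves. By Lemma~\ref{indep}, the following data do not depend on $\omega$.

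\begin{defn}
Let $(-1)^kv_k(p)$ be the total class of the HN factors of $E$ for $\sigma_{p,\omega}$ with phase in $[\frac12-k,\frac32-k)$. Let $W_k(p)[-k]$ be the (possibly zero) factor of phase $\frac12-k$. We put
\[
f^k(p)=\ell_p(v_k(p))\geq0,\qquad V(p)=\tfrac12\sum_kv_k(p),\qquad w(p)=\sum_k[W_k(p)],
\]
\[
\Gamma=\{p: w(p)\neq0\},\qquad\Gamma_\alpha=\{D:(D,\alpha)\in\Gamma\},\qquad\Sigma_E=\{D:(D,0)\in\overline\Gamma\},
\]
where the closure is taken in $\N\times\bR_{\geq0}$.
\end{defn}

Let $F_k$ be the cohomology objects of $E$ in $\Coh^{D,\omega}(X)$. Let $G_k\subset F_k$ be the part with phases $\geq\frac12$, and let $Q_k=F_k/G_k$. Then $v_k=[G_k]-[Q_{k-1}]$, and
\begin{equation}\label{max}
f^k(p)=\max_{G\subset F_k}\ell_p(G)+\max_{G\subset F_{k-1}}\ell_p(G)-\ell_p(F_{k-1}).
\end{equation}
The number $d(D,\omega)=\sum_k\omega\cdot c_D(F_k)$ is the sum of $|\omega\cdot c_D|$ over the torsion parts and the slope HN factors of the sheaves $\cH^i(E)$. Hence it is locally bounded in $(D,\omega)$.

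\begin{lem}\label{local}
Let $p_0=(D_0,\alpha_0)$ and $\omega\in\Amp$. On a neighborhood of $p_0$ the following hold.
\begin{enumerate}[{\rm (1)}]
\item The classes $v_k(p)-v_k(p_0)$ and $w(p)$ take finitely many values, all in $\ker\ell_{p_0}$. The nonzero values of $w$ satisfy $\omega\cdot c_{D_0}>0$.
\item If $p_0\notin\Gamma$, then $w=0$ and the $v_k$ are constant.
\item For small $t>0$ the points $p_\pm=(D_0\pm t\omega,\alpha_0)$ are not in $\Gamma$. Moreover $V(p_+)=V(p_0)$ and $V(p_-)=V(p_0)-w(p_0)$.
\end{enumerate}
In particular, $\Gamma$ is closed in $\N\times\bR_{>0}$ and $f^k$ is continuous.
\end{lem}
\begin{proof}
For $p$ near $p_0$, the HN filtration of $E$ at $p$ is obtained by concatenating those of its HN factors at $p_0$, and phases change by a small amount. So only the objects $W_k(p_0)$ contribute to $w(p)$ and to $v_k(p)-v_k(p_0)$. This gives (2).

The HN factors of $W_k(p_0)$ at $p$ have bounded total mass. The support property holds uniformly near $p_0$, so their number is bounded, and their classes $u$ lie in a finite set and satisfy $Z_{p_0,\omega}(u)\neq0$. Their phases tend to $\frac12$ as $p\to p_0$. After shrinking the neighborhood we therefore have $Z_{p_0,\omega}(u)\in i\bR_{>0}$ for all of them, which gives (1). Finally, the derivative of $\ell_p(u)$ at $p_0$ in the direction $\omega$ is $\omega\cdot c_{D_0}(u)>0$. So all these factors have phase $>\frac12$ at $p_+$ and phase $<\frac12$ at $p_-$, which gives (3).
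\end{proof}

\begin{prop}\label{limit}
The limit $\chd^k_E(D):=\lim_{\alpha\to0}f^k(D,\alpha)$ exists and is locally Lipschitz. It satisfies Theorem~\ref{main}.\eqref{A1} and~\eqref{A2}.
\end{prop}
\begin{proof}
Subobjects of $F_k$ have rank at least $-r_E$. By \eqref{max}, $f^k(D,\alpha)-r_E\alpha^2$ is then monotone in $\alpha$. Its limit, possibly infinite, is obtained from \eqref{max} by replacing $\ell_p$ with $s_D$ and maxima with suprema.

Let $D=xL$ with $x$ rational, and take $\omega=L$. Then $F_k$ has a HN filtration for the weak stability condition at $\alpha=0$ \cite[Section~2]{LR}. Its part of positive tilt slope maximizes $s_D$, because its quotients have $s_D\geq0$ and the subobjects of the remaining part have $s_D\leq0$. So the limit is $\chd^k_{E,L}(x)$, by \cite[Definition~3.1]{LR}.

By Lemma~\ref{local}, a line of ample direction $\omega$ meets $\Gamma_\alpha$ in a discrete set. Outside this set the derivative of $f^k(\cdot,\alpha)$ along the line is $\omega\cdot c_D(v_k)$, of absolute value at most $d(D,\omega)$. Using a basis of ample classes, we see that the functions $f^k(\cdot,\alpha)$ are locally Lipschitz, uniformly in $\alpha$. Their limit is finite at $0$, so it is finite everywhere and locally Lipschitz.

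The compatibility with twists is clear, so \eqref{A1} holds. If $D\notin\Sigma_E$, then $B\times(0,\eps)$ misses $\Gamma$ for some ball $B\ni D$ and some $\eps>0$. The classes $v_k$ are constant there, and \eqref{A2} follows.
\end{proof}

On an abelian surface, Theorem~\ref{main}.\eqref{A1} and \cite[Theorem~D]{LR} show that $\chd^k_E(D)$ is the $k$-th cohomological rank of the twist of $E$ by $D$, for every rational class $D$.

\begin{lem}\label{diamond}
Let $D_+-D_-$ be ample. If the segment $[D_-,D_+]$ misses $\Gamma_\alpha$ (resp.\ $\Sigma_E$), then so does the open set $\Diamond=(D_-+\Amp)\cap(D_+-\Amp)$.
\end{lem}
\begin{proof}
For $D\in\Diamond$ let $\gamma_D=[D_-,D]\cup[D,D_+]$. The set of $D$ such that $\gamma_D$ meets $\Gamma_\alpha$ is closed in $\Diamond$. It is also open. Indeed, by Lemma~\ref{local}.(3), for such $D$ the function $V$ takes two different values on $\gamma_D\setminus\Gamma_\alpha$. Since $V$ is locally constant outside $\Gamma_\alpha$, it is nonconstant on nearby paths, and these must meet $\Gamma_\alpha$. Now $\Diamond$ is convex and the midpoint of $[D_-,D_+]$ is not in this set, so the set is empty. For $\Sigma_E$, apply this to all small $\alpha$.
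\end{proof}

\begin{lem}\label{serre}
Given $\alpha>0$ and a polarization $L$, there is $x_0$ such that $\Gamma_\alpha$ misses $\pm(x_0L+\Amp)$. On $x_0L+\Amp$ the class $V$ has rank $r_E/2$.
\end{lem}
\begin{proof}
Write each $\cH^i(E)$ as a quotient of a sum of copies of $\cO_X(-nL)$. For $x\gg0$ this is a quotient in $\Coh^{xL,L}(X)$ of a semistable object of phase $>\frac12$ \cite[Example~3.3]{LR}. Hence $xL\notin\Gamma_\alpha$ and $V=\frac12\sum[\cH^i(E)]$. The derived dual takes semistable objects of phase $\phi$ at $xL$ to semistable objects of phase $-\phi$ at $-xL$ \cite[Proposition~2.13 and proof of Proposition~3.5]{LR}. Applying the above to $E^\vee$ gives $xL\notin\Gamma_\alpha$ for $x\ll0$. We conclude by Lemma~\ref{diamond}.
\end{proof}

\section{The graph of an object over a line}\label{sec:graph}

Fix $D_0\in\N$ and $\omega\in\Amp$ with $\omega^2=1$. We identify $(x,\alpha)$ with $(D_0+x\omega,\alpha)$ and call $\alpha$ the \emph{height}. We write $c_x,s_x$ for $c_{D_0+x\omega},s_{D_0+x\omega}$, and we put $e_x=\omega\cdot c_x$. Thus $\partial_xs_x=e_x$ and $\partial_xe_x=r$. Let $\Gamma'$ be the trace of $\Gamma$ on this half-plane, and let $\Sigma'=\{x:D_0+x\omega\in\Sigma_E\}$.

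\subsection{Edges, chambers and clusters}
By Lemma~\ref{local}.(1), near a point $p_0\in\Gamma'$ the set $\Gamma'$ is contained in finitely many analytic arcs $\{\ell_p(u)=0\}$ through $p_0$, each of the form $x=x(\alpha)$. By Lemma~\ref{local}.(3), $w(p)$ is the jump of $V$ from the left to the right of $p$. So $w$ is constant on each half-arc, and
\begin{equation}\label{balance}
\sum_{\text{half-arcs above }p_0}w=w(p_0)=\sum_{\text{half-arcs below }p_0}w.
\end{equation}
Hence $\Gamma'$ is a locally finite graph whose edges carry classes in $\Lambda$, and from each of its points one can go both up and down. We call \emph{vertices} the points of valence at least three. By Lemma~\ref{serre}, $\Gamma'$ has finitely many points at each height.

Along an edge of class $w$ and rank $r$ we have $s_x(w)=\alpha^2r/2$. We call $e=e_x(w)>0$ the \emph{energy}. By \eqref{causal},
\begin{equation}\label{motion}
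\alpha|r|\leq e,\qquad\frac{dx}{d\alpha}=\frac{\alpha r}e\in[-1,1],\qquad\frac{de}{d\alpha}=\frac{\alpha r^2}e\geq0.
\end{equation}
In particular, a compact range of heights contains finitely many vertices.

The \emph{shadow} of $(x,\alpha)$ is the interval $[x-\alpha,x+\alpha]$. Along a descending path in $\Gamma'$ the shadows are nested, and they shrink to a point of $\Sigma'$. Conversely, every $x\in\Sigma'$ lies in the shadow of a point of $\Gamma'$ of any prescribed height $\alpha$. To see this, take points of $\Gamma$ tending to $(D_0+x\omega,0)$, go up from each of them to height $\alpha$ inside its own half-plane of direction $\omega$, and pass to a limit.

A \emph{chamber} is a connected component of the complement of $\Gamma'$. Since no edge has a free end, chambers neither split nor merge as the height varies, so a chamber meets each horizontal line in an interval. A chamber is \emph{deep} if it reaches arbitrarily small heights. Deep chambers are ordered from left to right.

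The \emph{height} of a deep chamber is the supremum of the heights of its points. If it is finite, the chamber starts at a vertex, its \emph{apex}, between two descending edges. Only finitely many deep chambers are higher than a given $\alpha>0$. The two sides of a deep chamber converge to points $x^-\leq x^+$ of $\Sigma'\cup\{\pm\infty\}$. We call $(x^-,x^+)$ its \emph{base}, and we call the chamber \emph{wide} if the base is nonempty. By the previous paragraph, the bases of the wide chambers are exactly the connected components of $\bR\setminus\Sigma'$.

The \emph{cluster} between two deep chambers is the part of $\Gamma'$ lying between them, below the smaller of their heights. Its energy $\cE(\alpha)$ is the sum of the energies of its points of height $\alpha$. By \eqref{balance} and \eqref{motion}, the total class of a cluster does not depend on $\alpha$, and $\cE$ is continuous and nondecreasing.

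\begin{lem}\label{gap}
Let $C\geq1$ satisfy $|c|\leq C\,\omega\cdot c$ for all pseudoeffective $c$, and put $\eps_0=1/(2C)$.
\begin{enumerate}[{\rm (1)}]
\item If two distinct edges leave a vertex, both upwards or both downwards, then the sum of their energies at the vertex is at least $\eps_0$.
\item $\Sigma'$ has finitely many accumulation points. In particular, its interior is empty.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $w,w'$ be the two classes, and suppose that the sum is smaller. By \eqref{lorentz} and \eqref{motion}, the numbers $\Delta(w)$, $\Delta(w')$ and $\langle w,w'\rangle$ have absolute value less than $(C^2+1)\eps_0^2\leq\frac12$, so they vanish. In signature $(1,\rho)$ this makes $w$ and $w'$ proportional. Then they define the same arc, a contradiction.

(2) Given $y$ and $a>0$, consider the trapezoid $\{0<\alpha\leq a,\ |x-y|\leq a+\alpha\}$. An ascending path can only leave it through the top. Hence the energy that it contains at height $\alpha$ is nondecreasing in $\alpha$. If this energy is less than $\eps_0$ at the top, then the trapezoid contains no vertex and meets finitely many edges, so $\Sigma'\cap(y-a,y+a)$ is finite. Thus an accumulation point has energy at least $\eps_0$ within distance $2a$, at every height $a$. Letting $a\to0$, we see that the number of such points is at most the total energy at height $1$ divided by $\eps_0$.
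\end{proof}

\subsection{Proof of Theorem~\ref{bound}}
Take $E=F$ and $\omega=L/\sqrt{L^2}$. In case (1) let $D_0=0$ and $(\Delta_*,m_*)=(\odisc_L,m_L)$. In case (2) let $D_0=D$ and $(\Delta_*,m_*)=(\Delta,m)$. We may assume that $D$ is rational, because a locally uniform limit of piecewise quadratic functions with at most $N$ critical points has at most $N$ critical points.

To an edge of class $w$ and rank $r$, at a point $(x,\alpha)$, we attach the vector
\[
\pi(w)=\sqrt{L^2}\,(e_x(w),\alpha r)\ \text{ in case (1)},\qquad\pi(w)=(c_x(w),\alpha r)\ \text{ in case (2)}.
\]
We use the Lorentzian form $(c,t)^2=c^2-t^2$. In both cases $\pi(w)$ lies in the closed forward cone and $\pi(w)^2=\Delta_*(w)$. Two distinct edges descending from a vertex have nonproportional vectors. Hence, at that vertex,
\begin{equation}\label{cross}
2\,\pi(w)\cdot\pi(w')=\Delta_*(w+w')-\Delta_*(w)-\Delta_*(w')\geq m_*,
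\end{equation}
since this number is a positive multiple of $m_*$.

For a cluster, let $\pi(\alpha)$ be the sum of the vectors of its edges at height $\alpha$. It is continuous by \eqref{balance}. By \eqref{motion} and the Cauchy--Schwarz inequality we have, up to the factor $L^2$ in case (1),
\begin{equation}\label{mass}
\frac{d}{d\alpha}\,\pi(\alpha)^2=2\alpha\Big(\sum e\cdot\sum\frac{r^2}e-\big(\sum r\big)^2\Big)\geq0.
\end{equation}

Next we describe $\Gamma'$ at large heights. Define $x_F$ by $e_{x_F}(F)=0$. On the line $x=x_F$ the object $F[1]$ has phase $1$, so this line lies in a deep chamber $\Omega_*$. We have $v_0=0$ for $x\leq x_F$, hence on $\Omega_*$. For $x>x_F$ we have $v_0=V+\frac12[F]$.

Let $A_1,\dots,A_t$ be the HN factors of $F$ for twisted Gieseker stability, with ranks $r_i$. They have the same slope as $F$, and the numbers $\lambda_i=s_{x_F}(A_i)/r_i\leq0$ are strictly decreasing. Above a certain height, each $A_i$ is semistable for all $x>x_F$. This is the large volume limit \cite[Proposition~14.2]{Bri08}, \cite[Section~6]{MS}, combined with the nesting of walls \cite{Mac}. There the $A_i$ are the HN factors of $F$. So at large heights the part of $\Gamma'$ to the right of $\Omega_*$ consists of the edges $x=x_F+\sqrt{\alpha^2-2\lambda_i}$, of classes $[A_i]$.

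As $\alpha\to\infty$, the product $2\,\pi(A_i)\cdot\pi(A_j)$ tends to
\[
\Delta_*(A_i\oplus A_j)-\Delta_*(A_i)-\Delta_*(A_j)=r_ir_j\Big(\frac{\Delta_*(A_i)}{r_i^2}+\frac{\Delta_*(A_j)}{r_j^2}-\Delta_*\Big(\frac{[A_i]}{r_i}-\frac{[A_j]}{r_j}\Big)\Big).
\]
The three contributions on the right are nonnegative, by the Bogomolov inequality and the Hodge index theorem. They can all vanish only if $\lambda_i=\lambda_j$. So \eqref{cross} also holds in the limit $\alpha\to\infty$ for two distinct unbounded edges. Moreover, the cluster between $\Omega_*$ and the rightmost chamber satisfies $\pi(\alpha)^2\to\Delta_*(F)$.

Now cut this cluster by $N-1$ wide chambers, inserted in order of nonincreasing height. Each insertion splits a cluster in two. At the height of the inserted chamber we have $\pi^2\geq\pi_1^2+\pi_2^2+m_*$, by \eqref{cross} and because all products of forward vectors are nonnegative. Together with \eqref{mass}, this gives
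\begin{equation}\label{count}
\pi_1(\alpha_1)^2+\dots+\pi_N(\alpha_N)^2+(N-1)m_*\leq\Delta_*(F)
\end{equation}
for the $N$ final clusters and all small $\alpha_i$. So there are finitely many wide chambers to the right of $\Omega_*$, and we may use all of them. By Lemma~\ref{gap}.(2), the $i$-th cluster then converges to a single point $y_i$. If $u_i$ is its total class, then
\[
\chd^0_F(D_0+x\omega)=\sum_{y_i<x}s_x(u_i).
\]
This proves (2).

In case (1), the jump of the derivative of $\chd^0_{F,L}$ corresponding to $y_i$ is $\sqrt{L^2}\,e_{y_i}(u_i)$. For the $i$-th cluster put $\theta(\alpha)=\alpha\sum|r|$. Since $y_i$ lies in all its shadows, $|e_{y_i}(u_i)-\cE(\alpha)|\leq\theta(\alpha)$. Also $\pi_i(\alpha)^2\geq L^2(\cE^2-\theta^2)$, and $\theta^2\leq\cE\cdot\alpha\,\cE'$ by Cauchy--Schwarz. As $\cE'$ is integrable near $0$, we have $\liminf_{\alpha\to0}\theta=0$. Therefore $L^2e_{y_i}(u_i)^2\leq\lim_{\alpha\to0}\pi_i(\alpha)^2$, and (1) follows from \eqref{count}.\qed

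\section{Finiteness along real lines}\label{sec:finite}

On an irrational line, and in the presence of negative curves, we have no substitute for \eqref{cross}. Lemma~\ref{gap} does not prevent an edge from shedding infinitely many edges of very small energy. We rule this out by applying the classical Bogomolov inequality to sheaves attached to the chambers.

Let $(D_0,\omega)$ vary in a compact set, with $\omega^2=1$. We may choose $C\geq\max(1,r_E)$ such that, for all these pairs:
\begin{itemize}
\item $|c|\leq C\,\omega\cdot c$ for every pseudoeffective class $c$;
\item at height $1$, the graph $\Gamma'$ has at most $C$ points, of total energy at most $C$;
\item $d(D_0+x\omega,\omega)\leq C$ whenever $x$ is within distance $2$ of $\Sigma'$.
\end{itemize}
Indeed, by Lemma~\ref{serre} the points of height $1$ stay in a compact set, and hence so does $\Sigma'$. On this set $w$ takes finitely many values by Lemma~\ref{local}, and each nonzero value occurs at most twice on a horizontal line. Below, the constants implied by $O(\cdot)$ depend only on $C$.

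\subsection{Sheaves attached to a chamber}
For a chamber $\Omega$ put $R(\Omega)=r(V|_\Omega)+r_E/2$. This number increases by $r(w)$ when we cross an edge of class $w$ from left to right. It equals $r_E$ on the rightmost chamber, by Lemma~\ref{serre}. So \eqref{motion} gives
\begin{equation}\label{rankbound}
R(\Omega)\leq2C/\alpha\qquad\text{if $\Omega$ is deep of height $\alpha\leq1$.}
\end{equation}

\begin{lem}\label{sheaves}
Let $\Omega$ be a wide chamber of height at most $1$, and let $x$ be in its base. Then $R(\Omega)\in\bZ_{\geq0}$, and there are torsion-free sheaves $G$ and $K$ with the following properties. The HN slopes $\mu=e_x/r$ of $G$ are positive and those of $K$ are negative. Moreover, for each of the two sheaves, with slope HN factors $A_j$:
\begin{enumerate}[{\rm (1)}]
\item its rank lies in $[R(\Omega)-r_E,R(\Omega)]$, and $\sum|e_x(A_j)|\leq C$;
\item if $\delta\geq0$ and $T=\sum_{|\mu(A_j)|\leq\delta}[A_j]$ is nonzero, then
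\[
0<s_x(T)\leq\tfrac12\sum_{|\mu(A_j)|\leq\delta}|\mu(A_j)|\,|e_x(A_j)|;
\]
\item for such $T$, the class $c_x(T)$ (for $G$), resp.\ $-c_x(T)$ (for $K$), lies in the closure of the positive cone. In particular $|c_x(T)|\leq C^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $p=(x,\alpha)\in\Omega$, and consider the sequences $0\to G_k\to F_k\to Q_k\to0$ at $p$. Let $G$ be $\bigoplus\cH^0(G_k)$ modulo torsion, and let $K=\bigoplus\cH^{-1}(Q_k)$. From $V=\frac12\sum([G_k]-[Q_k])$ we get
\begin{align*}
R(\Omega)&=\rk G+\sum\big(\rk\cH^{-1}(F_k)-\rk\cH^{-1}(G_k)\big)\\
&=\rk K+\sum\big(\rk\cH^0(F_k)-\rk\cH^0(Q_k)\big).
\end{align*}
Both sums lie in $[0,r_E]$. Also $\sum|e_x(A_j)|\leq d(D_0+x\omega,\omega)\leq C$. This proves (1).

For $G$, the class $T$ is that of a quotient of $\bigoplus G_k$ in the heart. For $K$, the class $-T$ is that of a subobject of $\bigoplus Q_k$. In both cases $\ell_p(T)\geq0$, so $s_x(T)>0$. Let $r_j=\rk A_j$ and $e_j=|e_x(A_j)|$. Let $b_j$ be the length of the component of $c_x(A_j)$ in the negative definite space $\omega^\perp$. The Bogomolov inequality reads $s_x(A_j)\leq(e_j^2-b_j^2)/2r_j$, which gives (2). Taking $\delta=0$, we see that $K$ has no factor of slope zero.

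Order the factors by increasing $|\mu(A_j)|=e_j/r_j$. We have just seen that all the partial sums of $\sum(e_j^2-b_j^2)/r_j$ are positive. Abel summation with the decreasing weights $r_j/e_j$ gives $\sum b_j^2/e_j\leq\sum e_j$, where we sum over the factors in $T$. By Cauchy--Schwarz, $\sum b_j\leq\sum e_j$. This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{main}.\eqref{A3}}
By Lemma~\ref{gap}.(2), it suffices to bound the number of wide chambers in terms of $C$. We fix $0<\eps\leq\eps_0$, small enough in terms of $C$ and of the chosen norm on $\N$.

\smallskip\noindent\emph{Step 1: reduction to a monotone string.}
List the deep chambers in order of nonincreasing height. Take any finite initial segment of this list which contains all those of height $>1$, and arrange it from left to right. The \emph{birth energy} of the cluster between two consecutive chambers is the limit of its energy at the smaller of their heights, or at height $1$ if both are higher. Inserting the chambers one at a time and using the monotonicity of energy, we see that the birth energies add up to at most $C$.

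Discard the chambers of height $>1$; there are at most $C+1$ of them. Cut the rest into at most $C/\eps+C+2$ \emph{strings} of consecutive chambers, in such a way that the clusters inside each string have total birth energy less than $\eps$. It is enough to prove that a string contains at most $20C^2$ wide chambers.

A cluster inside a string has no vertex, by Lemma~\ref{gap}.(1). In fact it is a single edge. Otherwise, two adjacent edges would enclose a deep chamber which was not selected, and which is at least as high as the cluster. By the choice of the list the two heights would be equal. The two edges would then meet at the apex of this chamber, against Lemma~\ref{gap}.(1).

For the same reason, no interior chamber of a string has height less than or equal to those of both neighbors. So the heights first increase and then decrease. We will show that a decreasing string has at most $9C^2+1$ wide chambers.

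The increasing case is symmetric. Indeed, we only use Lemma~\ref{sheaves}, \eqref{rankbound} and the numerical properties of the edges. These are preserved by the reflection $(D_0,x)\mapsto(-D_0,-x)$ which keeps $R$, replaces the class $(r,c,s)$ of an edge by $(-r,c,-s)$, and exchanges the factors of $G$ and $K$ by $(r,c,s)\mapsto(r,-c,s)$.

\smallskip\noindent\emph{Step 2: estimates along a decreasing string.}
The edge between two consecutive chambers descends from the apex of the right one. So this apex lies on the right side of the left chamber, and the shadows of the apexes form a decreasing sequence of intervals. Each of them contains the base of its chamber.

Let $\Omega_0,\dots,\Omega_q$ be the wide chambers of the string. Let $\alpha_i$ be their heights, $I_i$ the shadows of their apexes, and $R_i=R(\Omega_i)$. The edges between $\Omega_{i-1}$ and $\Omega_i$ all end at the common endpoint $x_i$ of the two bases, and $x_1<\dots<x_q$. Let $u_i$ be the sum of their classes, and let $\eps_i$ be the sum of their birth energies. Then
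\[
\sum\eps_i<\eps,\qquad r_i:=r(u_i)=R_i-R_{i-1},\qquad s_{x_i}(u_i)=0.
\]
Suppose that one of these edges has class $w$ and is born at $(\xi,a)$ with energy $e$. Then $a\geq\alpha_i$, $a|r(w)|\leq e$ and $|c_\xi(w)|\leq Ce$. The shadow of $(\xi,a)$ contains $I_i$, and $e_x(w)>0$ in its interior. Summing over the edges, we find that $e_x(u_i)>0$ in the interior of $I_i$, and that
\begin{equation}\label{small}
\alpha_i|r_i|\leq\eps_i,\qquad|c_x(u_i)|=O(\eps_i),\qquad s_x(u_i)=O(\alpha_i\eps_i)\qquad\text{for }|x-x_i|\leq2\alpha_i.
\end{equation}
In particular $r_i\neq0$, since otherwise $c_x(u_i)$ would be a nonzero integral class of norm $O(\eps)$. Moreover, the integer $\Delta(u_i)=c_{x_i}(u_i)^2$ is $O(\eps^2)$, so it vanishes. Thus $c_{x_i}(u_i)$ lies in the closure of the positive cone. As $c_x(u_i)=c_{x_i}(u_i)+r_i(x-x_i)\omega$, we get:
\begin{equation}\label{sign}
\text{if $r_i(x-x_i)>0$, then $c_x(u_i)$ is in the positive cone and $2r_is_x(u_i)=c_x(u_i)^2>0$.}
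\end{equation}

Suppose that $r_i>0>r_{i+1}$. Computing at $x=x_{i+1}\in I_i$, we obtain
\[
\langle u_i,u_{i+1}\rangle=c_x(u_i)\cdot c_x(u_{i+1})+|r_{i+1}|\,s_x(u_i)>0.
\]
Since $|r_{i+1}|\leq R_i\leq2C/\alpha_i$, this element of $\frac12\bZ$ is $O(\eps)$, which is impossible. So all the negative $r_i$ come before all the positive ones. We bound the two groups separately.

\smallskip\noindent\emph{Step 3: if $r_1,\dots,r_n<0$, then $n\leq3C^2$.}
We have $\sum_{i\leq n}|r_i|\leq R_0$, so we may assume that $R_0>r_E$. Apply Lemma~\ref{sheaves} to $\Omega_0$, at a point $x$ of its base with $x_1-x\leq\alpha_1$. Let $A$ be the factor of $G$ with smallest slope. This slope is at most $C/\rk G$, so
\[
0<s_x(A)\leq\frac{C^2}{2(R_0-r_E)},\qquad\rk A\leq R_0=R_1+|r_1|\leq3C/\alpha_1.
\]
By \eqref{sign} and Lemma~\ref{sheaves}.(3), for $i\leq n$ the number
\begin{equation}\label{neg}
\langle[A],u_i\rangle=c_x(A)\cdot c_x(u_i)+\rk(A)\,|s_x(u_i)|+|r_i|\,s_x(A)
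\end{equation}
is positive, hence at least $\frac12$. Whenever its first two terms are $O(\eps)$ we get $|r_i|s_x(A)\geq\frac14$, and therefore
\begin{equation}\label{comparable}
R_0\leq r_E+2C^2|r_i|\leq3C^2|r_i|.
\end{equation}
By \eqref{small}, this applies to $i=1$. Consequently $|r_i|\leq R_0=O(\eps/\alpha_1)$ for every $i\leq n$. Since $|x-x_i|\leq3\alpha_1$, it follows that $|c_x(u_i)|=O(\eps)$ and $s_x(u_i)=O(\alpha_1\eps)$. So the first two terms of \eqref{neg} are $O(\eps)$ for every $i\leq n$. Summing \eqref{comparable} over $i$ gives $n\leq3C^2$.

\smallskip\noindent\emph{Step 4: if, after renumbering, $r_1,\dots,r_n>0$, then $n\leq6C^2$.}
Fix $x$ in the base of $\Omega_n$, and write $c_i=c_x(u_i)$ and $s_i=s_x(u_i)$. Both \eqref{small} and \eqref{sign} apply for all $i\leq n$. We first claim that
\begin{equation}\label{order}
c_l\cdot c_i\geq r_is_l\qquad\text{for }i<l\leq n.
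\end{equation}
If $r_ls_i\geq r_is_l$, the Hodge index theorem gives $c_l\cdot c_i\geq2\sqrt{r_ls_lr_is_i}\geq2r_is_l$. Otherwise, all three terms of $\langle u_l,u_i\rangle=c_l\cdot c_i-r_is_l-r_ls_i$ are $O(\eps^2)$, because $\alpha_l\leq\alpha_i$. Then $\langle u_l,u_i\rangle=0$, and \eqref{order} follows again.

Apply Lemma~\ref{sheaves} to $\Omega_n$ at $x$. Let $A_j$ be the factors of $K$, and put $\mu_j=|\mu(A_j)|$ and $e_j=|e_x(A_j)|$. Fix $i$ with $2r_E<i\leq n$, so that $R_i>2r_E$, and set
\[
T_i=\sum_{\mu_j\leq2C/R_i}[A_j],\qquad y=T_i-\sum_{i<l\leq n}u_l\in\Lambda.
\]
The factors omitted from $T_i$ have total rank at most $R_i/2$, and $\sum_{i<l\leq n}r_l=R_n-R_i$. Hence
\[
0<R_i/2-r_E\leq r(y)\leq R_i\leq2C/\alpha_i,
\]
and in particular $T_i\neq0$. Now
\[
-\langle y,u_i\rangle=-c_x(T_i)\cdot c_i+r(y)s_i+\sum_{i<l\leq n}(c_l\cdot c_i-r_is_l)+r_is_x(T_i).
\]
By Lemma~\ref{sheaves}, \eqref{small} and \eqref{order}, the first three terms are nonnegative and $O(\eps)$, and the last one is positive. So the total is at least $\frac12$, and $r_is_x(T_i)\geq\frac14$. We sum over $i$ and use Lemma~\ref{sheaves}.(2), together with $r_1+\dots+r_i\leq R_i$:
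\[
\frac{n-2r_E}4\leq\sum_j\frac{\mu_je_j}2\sum_{i\,:\,R_i\leq2C/\mu_j}r_i\leq C\sum_je_j\leq C^2.
\]
Thus $n\leq6C^2$. Together with Step~3 this gives $q\leq9C^2$, as required.\qed

\subsection{Proof of Theorem~\ref{main}.\eqref{A4}}
Fix an ample class $\omega$. For $y$ in a bounded subset of $\omega^\perp$, let $\Sigma_y=\{x:y+x\omega\in\Sigma_E\}$. By \eqref{A3}, these sets have at most $N$ elements, for some $N$. By Lemma~\ref{diamond}, there is a constant $\lambda$ such that every point of $\Sigma_y$ is within distance $\eta=\lambda|y-y'|$ of a point of $\Sigma_{y'}$.

Write $\Sigma_y=\{x_1(y)<\dots<x_n(y)\}$. Partition the parameters $y$ into finitely many sets, according to $n$ and to a permutation which sorts the $n-1$ gaps by length. It suffices to show that each $x_i$ is Lipschitz on each of these sets, since Lipschitz functions extend to $\omega^\perp$.

Let $y\neq y'$ be in the same set. For some $1\leq j\leq2N$, the interval $((2j+2)\eta,(2j+4)\eta]$ contains the length of no gap of $\Sigma_y$ or $\Sigma_{y'}$. Call a gap \emph{long} if its length exceeds $(2j+4)\eta$. Each long gap of one set has its endpoints within $\eta$ of those of a gap of the other set, which must be long as well. This gives an increasing bijection between the long gaps. As the sorting permutations agree, the long gaps have the same indices in both sets. The first points of the two sets are within $\eta$ of each other, and the other gaps have length at most $(4N+4)\eta$. Hence $|x_i(y)-x_i(y')|\leq(1+N(4N+4))\eta$.\qed

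\section{The case of abelian surfaces}\label{sec:abelian}

Let $X$ be a complex abelian surface. Here $\langle\ ,\ \rangle=-\chi$ is an even integral form, and $\Amp$ is the positive cone. Put $v=\ch(\cI_o)=(1,0,-1)$ and $h=\chd^0_{\cI_o}$.

\subsection{The ideal sheaf of a point}
Let $\cU$ be the set of classes
\[
u=(r,-M,r-1)\in\Lambda,\qquad r\geq1,\quad M\neq0\text{ nef},\quad M^2=2r(r-1).
\]
They satisfy $\Delta(u)=\Delta(v-u)=0$ and $\langle u,v\rangle=1$. The classes $\delta_u=2u-v$ are orthogonal to $v$, and
\begin{equation}\label{roots}
\Delta(\delta_u)=-2,\qquad|\langle\delta_u,\delta_{u'}\rangle|=|4\langle u,u'\rangle-2|\geq2.
\end{equation}
Consider the convex set $K=\{D\in\Amp:D^2\geq2\}$, with boundary $\fH$. For $u\in\cU$ we define the \emph{cap} $K_u=\{D\in K:M\cdot D<2r-1\}$ and the \emph{disc} $B_u=K_u\cap\fH$. The disc is nonempty, because the infimum of $M\cdot D$ on $\fH$ is $2\sqrt{r(r-1)}$.

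If $D$ is in the interior of $K$ and $p=(D,\sqrt{D^2-2})$, then
\[
\ell_p(v)=0,\qquad\ell_p(u)=2r-1-M\cdot D.
\]
The space $v^\perp\cap\ker\ell_p$ is negative definite. By \eqref{roots}, no two of the hyperplanes $M\cdot D=2r-1$ can therefore meet in the interior of $K$. Since two caps never cover $K$, any two caps are nested or disjoint. An interior point $D$ lies in finitely many caps, as $M\cdot D\geq\sqrt{2r(r-1)D^2}$. So every cap is contained in a maximal one. We call $u$ and $B_u$ \emph{maximal} if $K_u$ is.

Finally, we define open sets
\[
\Diamond_u=\begin{cases}\{D:\ rD-M\text{ and }M-(r-1)D\text{ are ample}\}&\text{if }r\geq2,\\ \{D:\ D-M\text{ is ample and }M\cdot D<1\}&\text{if }r=1.\end{cases}
\]
On $\Diamond_u$ we have $s_D(u)>0>s_D(v-u)$. If an ample ray meets $\Diamond_u$, it does so in an interval, with $s_D(u)=0$ at the lower end and $s_D(v-u)=0$ at the upper end. So $s_D(v)$ changes sign on this interval, which therefore contains a point of $B_u$.

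The next statement assembles the known description of the walls of $\cI_o$ mentioned in the introduction. We include a proof in our setting.

\begin{prop}\label{formula}
If $u$ is maximal, then $h(D)=s_D(u)$ on $\Diamond_u$, and $\Diamond_u$ contains a dense subset of $B_u$. At the rational ample classes outside these sets, $h(D)=\max\{0,D^2/2-1\}$.
\end{prop}
\begin{proof}
By continuity, it suffices to work on the ray spanned by a polarization. For $x>0$ and large heights, the graph $\Gamma'$ is a single edge of class $v$, on the curve $D^2=2+\alpha^2$. Along this edge $\cI_o$ is semistable of phase $\frac12$.

Let $p$ be a point of this edge, or its lower endpoint if this is a vertex. Suppose that $v$ is a sum of at least two nonzero classes of $\Lambda$ in the forward cone of $\ker\ell_p$. Each of them pairs positively with $v$, and $\langle v,v\rangle=2$. So there are exactly two, each with pairing $1$, and they are isotropic by the reverse Cauchy--Schwarz inequality. They are thus $u$ and $v-u$, for the unique $u\in\cU$ with $\ell_p(u)=0$. In particular, the edge can end only on the hyperplane of some $u\in\cU$, and it then splits into edges of classes $u$ and $v-u$.

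Conversely, suppose that $\ell_p(u)=0$ with $u\in\cU$. Then $u$ and $v-u$ lie in the forward cone. The primitive isotropic class $u$ is the class of a simple semihomogeneous bundle $U$ \cite{Muk,YY}, and such bundles are semistable for every stability condition \cite[Proposition~3.1.4]{Pol14}. Hence $U\otimes P\in\cP_p(\frac12)$ for all $P\in\Pic^0(X)$, and these objects have smaller energy than $\cI_o$.

If $\cI_o$ were stable at $p$, there would be no nonzero maps between $\cI_o$ and $U\otimes P$ in either direction. By Serre duality, $\Ext^\bullet(U\otimes P,\cI_o)$ would be one-dimensional and concentrated in degree one for all $P$. The Fourier--Mukai transform of $U^\vee\otimes\cI_o$ would then be a shifted line bundle. This is impossible, since the transform preserves $\Delta$ and $\Delta(U^\vee\otimes\cI_o)=2r^2$. So $\cI_o$ has a stable subobject of class $u$ or $v-u$ in $\cP_p(\frac12)$. As $\ell_p(u)$ changes sign along the curve, $\cI_o$ cannot be semistable on both sides of $p$, and the edge ends at $p$.

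If the ray meets no cap, the edge therefore reaches height $0$, and $h=\max\{0,s_D(v)\}$ on the ray. Otherwise, the edge splits on the hyperplane of the maximal cap $K_u$ met by the ray. The two new edges have ranks $r>0\geq1-r$, so they move apart by \eqref{motion}. They do not split again, since isotropic classes are extremal in the forward cone. They end at the roots $x_1<x_2$ of $s_x(u)$ and $s_x(v-u)$ at which these polynomials have nonnegative derivative. These are the endpoints of the trace of $\Diamond_u$ on the ray. On the three resulting intervals $h$ equals $0$, $s_x(u)$ and $s_x(v)$.
\end{proof}

We claim that
\begin{equation}\label{Xi}
\Xi=\{D\in\fH:\text{every neighborhood of $D$ meets infinitely many maximal discs}\}.
\end{equation}
For points of $\fH$ this follows from Proposition~\ref{formula}, because the polynomials $s_D(u)$ are distinct and $\Diamond_u$ lies in the cone over $B_u$. If $r\geq2$, we have $2(r-1)/r<D^2<2r/(r-1)$ on $\Diamond_u$. Also, for each $r$ only finitely many $\Diamond_u$ meet a given bounded set. So the family $\{\Diamond_u\}$ is locally finite on $\Amp\setminus\fH$, and \eqref{Xi} follows.

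\subsection{Proof of Theorem~\ref{gasket}}
(1) Let $L$ be a polarization such that $2L^2$ is not a square. Pell's equation $y^2-2L^2k^2=1$ has a solution in positive integers, and $y=2r-1$ is odd. Taking $M=kL$, we get a disc which meets the ray of $L$. Such rays are dense when $\rho\geq2$. Indeed, if $2L^2$ is a square and $L'\neq0$ is an integral class orthogonal to $L$, then $2(nL+L')^2$ is not a square for $n\gg0$. So the union of the maximal discs is dense in $\fH$.

Let $B_u$ be maximal, and suppose that a point $D\in\fH$ of its boundary is not in $\Xi$. By density and \eqref{Xi}, every boundary point $D'$ of $B_u$ near $D$ is on the boundary of another maximal disc $B_{u'}$, with $u'$ in a fixed finite set. Both $\delta_u$ and $\delta_{u'}$ lie in $v^\perp\cap\ker s_{D'}$. By the Hodge index theorem this space is negative semidefinite, with radical $\bR e^{-D'}$. By \eqref{roots}, one of the classes $\delta_u\pm\delta_{u'}$ is a nonzero multiple of $e^{-D'}$.

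So there are finitely many such points $D'$, and all of them are rational. The finiteness is absurd if $\rho\geq3$. If $\rho=2$, then $rD-M$ is a nonzero rational class of square $2rs_D(u)=0$, so $X$ is not simple.

\smallskip
(2) The lattice $\mathrm{NS}(X)$ consists of the integral symmetric $2\times2$ matrices, with $D^2=2\det D$, and ample means positive definite. We identify the upper half-plane with $\fH$ by
\[
\tau=\xi+i\eta\longmapsto\frac1\eta\begin{pmatrix}1&\xi\\ \xi&|\tau|^2\end{pmatrix}.
\]
For $M=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$ and $y=2r-1$, the disc $B_u$ becomes
\begin{equation}\label{disc}
a|\tau|^2-2b\xi+c-y\eta<0,\qquad\text{where }y^2+4b^2-4ac=1.
\end{equation}
Every open disc of the Riemann sphere has this form for a unique real vector $(a,b,c,y)$. The discs $B_u$ are exactly those which are properly contained in the upper half-plane and whose vector is integral.

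The four vectors
\[
(0,0,0,-1),\quad(0,0,1,1),\quad(1,0,0,1),\quad(1,1,1,1)
\]
give the half-planes $\eta<0$ and $\eta>1$ and the Ford discs at $0$ and $1$. These are mutually tangent, and they generate the Apollonian packing of the strip. All its discs are obtained by repeatedly replacing a member $z_4$ of a mutually tangent quadruple by $2(z_1+z_2+z_3)-z_4$ \cite{GLMWY}. So their vectors are integral, and all of them except the lower half-plane are discs $B_u$.

We show that these are the maximal discs. Their union is dense in $\fH$, so every $B_u$ is nested with one of them. Suppose that $B_u$ strictly contains a disc of the packing. Then each disc of the packing is contained in $B_u$ or disjoint from it. Since the tangency graph is connected, there are tangent discs $B_1,B_2$ of the packing with $B_1\subset B_u$ and $B_2\cap B_u=\emptyset$. Send their point of tangency to infinity. Then $\partial B_u$ becomes a line parallel to $\partial B_1$ and $\partial B_2$ and lying between them. It differs from both, because $B_u$ is not in the packing and is properly contained in the upper half-plane. So it cuts a disc of the packing tangent to $B_1$ and $B_2$, a contradiction.

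Every neighborhood of a point of the gasket contains infinitely many discs of the packing. Hence (2) follows from \eqref{Xi}.

\smallskip
(3) Replacing the first and then the last vector of the initial quadruple gives $(4,2,4,7)$ and $(9,3,9,17)$. By the same rule, the discs of the packing tangent to these two have vectors $n(n+1)(13,5,13,24)+(n+1,0,-n,1)$, with $n\in\bZ$. With $S=\left(\begin{smallmatrix}13&5\\ 5&13\end{smallmatrix}\right)$, we obtain maximal classes $u_n$ given by
\[
r_n=12n(n+1)+1,\qquad M_n=n(n+1)S+\diag(n+1,-n).
\]
Consider the rational line $D_t=\frac1{12}S+t\diag(1,-1)$. For $n\geq1$ and $t=t_n:=(n+\frac12)/r_n$, the matrices
\[
r_nD_t-M_n=\frac1{12}\begin{pmatrix}7&5\\ 5&7\end{pmatrix},\qquad M_n-(r_n-1)D_t=\diag\big(\tfrac12+t,\tfrac12-t\big)
\]
are positive definite. So $D_{t_n}\in\Diamond_{u_n}$. By Proposition~\ref{formula}, $h(D_t)$ is given near $t_n$ by a quadratic polynomial in $t$ with leading coefficient $-r_n$. These polynomials are distinct, and $t_n\to0$.\qed

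\end{document}
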